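# Lossless observer synthesis for polytopic nonlinear systems with a parameter-dependent descriptor matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meijer, Dolk, Chong and Heemels gave linear matrix inequalities (LMIs) for robust observer design for slope-restricted polytopic descriptor systems. They proved necessity only for a constant descriptor matrix and a fixed observer structure. We remove both restrictions. We give a necessary and sufficient LMI hierarchy whose first level contains both of their conditions. On simplicial parameter sets, level $r$ loses at most an explicit factor $1+O(r^{-2})$ in the gains. We also determine exactly for which numbers of descriptor parameters and nonlinear channels a single lossless LMI always exists.

## 1. Setting and previous results

Let $\Delta\subset\mathbb R^N$ be the unit simplex. Write $E(\mu)=\sum_i\mu_iE_i$, and likewise for $A,B,F,G,P$. Put $|x|_P^2=x^\top Px$ and $\operatorname{He}X=X+X^\top$.

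Let $\mu,\nu$ be the polytopic weights of the current and next parameter estimates. The system of [1] is

$$E(\nu)x_+=A(\mu)x+G(\mu)\phi(Hx)+B(\mu)u+F(\mu)v+\psi,\qquad y=Cx+Dw,\tag{1}$$

with $x\in\mathbb R^n$. The term $\psi$ collects the model mismatch. As in [1], where it has the opposite sign, it is treated as a free input. The map $\phi:\mathbb R^m\to\mathbb R^m$ is *slope-restricted*: for a given $\Lambda\succ0$,

$$|\phi(h)-\phi(h')|^2\le(\phi(h)-\phi(h'))^\top\Lambda(h-h').$$

The weights range over a compact set $\Omega\subset\Delta$ that contains the vertices and on which $E$ is invertible. Call $\Omega$ *simplicial* if it is a union of faces of $\Delta$. This covers $\Omega=\Delta$, switched systems, and the example in [1]. Set

$$d=\dim\operatorname{aff}\{E_1,\dots,E_N\},\quad \sigma=\min_{\Omega}\sigma_{\min}(E),\quad\bar\sigma=\max_j\|E_j\|,\quad\delta=\max_{j,l}\|E_j-E_l\|.$$

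An *observer* is any map $(\hat x,y,u,\mu,\nu)\mapsto\hat x_+$. Its error is $e=\hat x-x$.

**Definition.** Let $P_1,\dots,P_N\succeq I$ and $\kappa=(\kappa_v,\kappa_w,\kappa_\psi)>0$. The pair $(P,\kappa)$ is a *certificate* if, for every slope-restricted $\phi$, some observer satisfies

$$|e_+|^2_{P(\nu)}-|e|^2_{P(\mu)}\le-|e|^2+\kappa_v|v|^2+\kappa_w|w|^2+\kappa_\psi|\psi|^2\tag{2}$$

for all $\hat x,x,u,v,w,\psi$ and all $\mu,\nu\in\Omega$. Let $\mathcal C$ be the set of certificates.

This is the absolute poly-quadratic input-to-state stability (ISS) of [1], with no restriction on the observer.

**Best previous results.**

- [1, Theorem 1] gives a sufficient LMI for parameter-dependent $E$.
- [1, Theorem 2] gives a necessary and sufficient LMI for constant $E$, that is, $d=0$. Necessity is proved among observers with two linear output injections $L,K$, which depend on the current and next parameters.
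- [2, Theorem 1] gives an exact test for linear noise-free systems with $E=I$, among linear observers. There the gain needs only the current parameter.
- Sufficient conditions for related descriptor models appear in [3].

I know of no earlier necessary and sufficient synthesis condition for (1) with $d>0$.

**What is new.**

1. One explicit observer realizes every certificate that any nonlinear observer realizes (Theorem 1).
2. For every $d$, an LMI hierarchy is necessary and sufficient, with an explicit rate for simplicial $\Omega$ (Theorem 2). It extends to arbitrary parameter dependence of $P$ (Corollary 3).
3. A single lossless LMI always exists when $d=0$, or when $d=1$ and $m\le1$. Beyond these cases it need not exist, at any size (Theorem 4).
4. The LMI of [1, Theorem 1] can fail even for a deadbeat system, and the exact problem is coNP-hard (Proposition 5).

Several ingredients are classical. The observer uses Kalman's measurement update. Necessity rests on indistinguishable trajectories, as in [4]. Subdivision as a route to asymptotically exact robust LMIs appears in [5, 6]. The impossibility proof reduces to a theorem of Fawzi [7], which builds on Scheiderer [8].

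## 2. A universal observer

On the vector space $\mathcal H=\{\eta=(x,w,f,v,\psi):Cx+Dw=0\}$ define

$$\begin{aligned}
g_\mu(\eta)&=A(\mu)x+G(\mu)f+F(\mu)v+\psi,\\
q_\mu(\eta)&=x^\top(P(\mu)-I)x+\kappa_v|v|^2+\kappa_w|w|^2+\kappa_\psi|\psi|^2,\\
W(\eta)&=2f^\top(\Lambda Hx-f).
\end{aligned}$$

A subscript $i$ means that $\mu$ is the $i$-th vertex. Call $\eta\in\mathcal H$ *admissible* if $W(\eta)\ge0$. Consider the condition

$$|E(\nu)^{-1}g_\mu(\eta)|^2_{P(\nu)}\le q_\mu(\eta)\quad\text{for all admissible }\eta.\tag{$D_{\mu,\nu}$}$$

If $\Omega$ is simplicial, let $\Omega_*$ be the set of its points with at most $d+1$ nonzero coordinates. Otherwise let $\Omega_*=\Omega$.

Let the columns of $U$ be a basis of $\ker[C\ D]$, and let $\dagger$ denote the pseudoinverse. Put

$$\Sigma_\mu=\operatorname{diag}(P(\mu)-I,\kappa_wI),\qquad M_\mu=\big(I-U(U^\top\Sigma_\mu U)^\dagger U^\top\Sigma_\mu\big)[C\ D]^\dagger .$$

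Our observer is

$$\begin{aligned}(\bar x,\bar w)&=(\hat x,0)+M_\mu(y-C\hat x),\\ E(\nu)\hat x_+&=A(\mu)\bar x+G(\mu)\phi(H\bar x)+B(\mu)u.\end{aligned}\tag{3}$$

If $M^x_\mu$ is the upper block of $M_\mu$, this has the form used in [1], with $L=A(\mu)M^x_\mu$ and $K=HM^x_\mu$. Neither gain depends on $\nu$.

**Theorem 1.** For $P_i\succeq I$ and $\kappa>0$, the following are equivalent.

- (a) $(P,\kappa)$ is a certificate.
- (b) $(D_{i,\nu})$ holds for every vertex $i$ and every $\nu\in\Omega_*$.
- (c) Observer (3) satisfies (2) for every slope-restricted $\phi$.

*Proof.* Clearly (c) implies (a). The other implications follow from three steps.

*Step 1: (a) implies $(D_{\mu,\nu})$ for all $\mu,\nu\in\Omega$.* Let $\eta$ be admissible. If $f=0$, take $\phi=0$. Otherwise $f^\top\Lambda Hx\ge|f|^2>0$, and we take

$$\phi(h)=c(h)f,\qquad c(h)=\frac{f^\top\Lambda h}{f^\top\Lambda Hx}.$$

This linear map is slope-restricted, since $\phi(h)^\top\Lambda h=c(h)^2f^\top\Lambda Hx\ge|\phi(h)|^2$. It also satisfies $\phi(\pm Hx)=\pm f$.

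Take $\hat x=0$, $u=0$ and the two scenarios $\pm(x,w,v,\psi)$. Both give $y=0$, so the observer returns the same value $o$ in both. The next states are $\pm z$, where $z=E(\nu)^{-1}g_\mu(\eta)$. Averaging the two instances of (2) gives

$$|z|^2_{P(\nu)}\le\tfrac12|o-z|^2_{P(\nu)}+\tfrac12|o+z|^2_{P(\nu)}\le q_\mu(\eta).$$

*Step 2: (b) implies $(D_{\mu,\nu})$ for all $\mu,\nu\in\Omega$.* Suppose $\Omega$ is simplicial, and choose a face contained in $\Omega$ that contains $\nu$. The points $\nu'$ of this face with $E(\nu')=E(\nu)$ form a polytope. In the coordinates of the face, it is defined by nonnegativity and at most $d+1$ independent equations. Its vertices therefore lie in $\Omega_*$.

On this polytope $E$ is constant and $P$ is affine, so $(D_{i,\nu})$ follows from (b). Thus $(D_{i,\nu})$ holds on all of $\Omega$, simplicial or not. Finally, the left side of $(D_{\mu,\nu})$ is convex in $\mu$ and the right side is affine.

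*Step 3: $(D_{\mu,\nu})$ implies (2) at $(\mu,\nu)$ for observer (3).* Since $\Sigma_\mu\succeq0$, the matrices $U^\top\Sigma_\mu$ and $U^\top\Sigma_\mu U$ have the same range. Hence $U^\top\Sigma_\mu M_\mu=0$. Also $y-C\hat x$ lies in the range of $[C\ D]$, so $C\bar x+D\bar w=y$. In the decomposition

$$(e,-w)=(\bar x-x,\bar w-w)-M_\mu(y-C\hat x),$$

the first term therefore lies in $\ker[C\ D]$ and is $\Sigma_\mu$-orthogonal to the second. It follows that

$$|(\bar x-x,\bar w-w)|^2_{\Sigma_\mu}\le|e|^2_{P(\mu)}-|e|^2+\kappa_w|w|^2 .$$

The vector $\eta=(\bar x-x,\ \bar w-w,\ \phi(H\bar x)-\phi(Hx),\ -v,\ -\psi)$ is admissible, and $E(\nu)e_+=g_\mu(\eta)$. Now $(D_{\mu,\nu})$ gives (2). ∎

Taking only $\psi$ nonzero in $(D_{\mu,\nu})$ gives $P(\nu)\preceq\kappa_\psi E(\nu)^\top E(\nu)\preceq a_0I$, where $a_0=\kappa_\psi\bar\sigma^2$. Iterating (2) then gives the ISS estimate

$$|e_k|^2\le a_0(1-1/a_0)^k|e_0|^2+a_0\max_{j<k}\big(\kappa_v|v_j|^2+\kappa_w|w_j|^2+\kappa_\psi|\psi_j|^2\big).$$

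In [1] this constant is stated with $\sigma$ in place of $\bar\sigma$, but the matrix inequality only yields $\bar\sigma$.

## 3. Necessary and sufficient LMIs for every $d$

For an integer $r\ge1$ and $\nu\in\Delta$, let

$$\mathcal R_r(\nu)=\{a\in\Delta:\ ra_j\in\{\lfloor r\nu_j\rfloor,\lceil r\nu_j\rceil\}\text{ for all }j\}.$$

Then $\nu\in\operatorname{conv}\mathcal R_r(\nu)$. Indeed, a vertex of the polytope $\{y:\lfloor r\nu\rfloor\le y\le\lceil r\nu\rceil,\ \sum_j y_j=r\}$ has at most one coordinate strictly between its bounds, and the sum constraint then forces all coordinates to be integers.

Write $a\sim b$ if $a,b\in\mathcal R_r(\nu)$ for some $\nu\in\Omega_*$, allowing $a=b$. Call such points *grid points*. For each vertex $i$ and grid point $a$, introduce variables $X_{ia}\in\mathbb R^{n\times n}$ and $\tau_{ia}\ge0$. Define quadratic forms in $(z,\eta)\in\mathbb R^n\times\mathcal H$ by

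$$T_i(a,b)=q_i(\eta)-\tau_{ia}W(\eta)-z^\top P(a)z+2z^\top X_{ia}\big(E(b)z-g_i(\eta)\big).$$

They are affine in $(P,\kappa,X,\tau)$. The level-$r$ LMI is

$$P_i\succ I,\qquad\kappa>0,\qquad T_i(a,b)+T_i(b,a)\succ0\quad\text{for all }i\text{ and all }a\sim b.\tag{$L_r$}$$

For simplicial $\Omega$ there are at most $N\binom N{d+1}(3r+3)^d$ such forms, each of size at most $3n+m+\dim v+\dim w$. This is polynomial for fixed $d$.

**Theorem 2.** A certificate exists if and only if $(L_r)$ is feasible for some $r$. More precisely:

- (i) Every $(P,\kappa)$ feasible in $(L_r)$ is a certificate, realized by observer (3).
- (ii) If $(P,\kappa)$ is a certificate and $0<\varepsilon\le1$, then $((1+\varepsilon)P,(1+2\varepsilon)\kappa)$ is feasible in $(L_r)$ for all large $r$.
- (iii) If $\Omega$ is simplicial, the conclusion of (ii) holds whenever
$$\varepsilon r^2\ge\frac32(d+1)^2\,\kappa_\psi\,\beta\,\frac{\bar\sigma^2\delta(\sigma+\delta)}{\sigma^4},\tag{4}$$
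where $\beta=\max_i\big[(\|A_i\|+\|G_i\|\|\Lambda H\|)^2+\|F_i\|^2/\kappa_v\big]+1/\kappa_\psi$.
- (iv) Every $(P,\kappa)$ feasible in the LMI of [1, Theorem 1] or [1, Theorem 2] is feasible in $(L_1)$.

The bound (4) does not involve the unknown $P$. So if (4) holds and $(L_r)$ is infeasible with gains $(1+2\varepsilon)\kappa$, then no observer has a certificate with gains $\kappa$. For constant $E$ we have $\delta=0$, and $r=1$ suffices.

*Proof of (i).* Let $\nu\in\Omega_*$, and write $\nu=\sum_a\lambda_aa$ as a convex combination over $\mathcal R_r(\nu)$. For admissible $\eta$, put $z=E(\nu)^{-1}g_i(\eta)$. The terms containing $X$ cancel in the double sum, so

$$0\le\sum_{a,b}\lambda_a\lambda_bT_i(a,b)=q_i(\eta)-\Big(\sum_a\lambda_a\tau_{ia}\Big)W(\eta)-|z|^2_{P(\nu)}.$$

This gives $(D_{i,\nu})$, and Theorem 1 applies.

*Proof of (ii).* Let $P'=(1+\varepsilon)P$ and $\kappa'=(1+2\varepsilon)\kappa$. The corresponding forms are

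$$q_i'=(1+\varepsilon)q_i+\varepsilon\rho,\qquad\rho(\eta)=|x|^2+\kappa_v|v|^2+\kappa_w|w|^2+\kappa_\psi|\psi|^2 .$$

For admissible $\eta$ we have $|f|\le\|\Lambda H\||x|$. Hence $\rho(\eta)>0$ unless $\eta=0$, and Cauchy–Schwarz gives $|g_i(\eta)|^2\le\beta\rho(\eta)$.

Put $\gamma=\varepsilon\sigma^2/(2\beta)$ and $\tilde P=P'+\gamma I$. For $a\in\Omega$ we have $\gamma|E(a)^{-1}g_i(\eta)|^2\le\varepsilon\rho(\eta)/2$. Together with $(D_{i,a})$ this gives

$$|E(a)^{-1}g_i(\eta)|^2_{\tilde P(a)}<q_i'(\eta)\quad\text{for all admissible }\eta\ne0.\tag{5}$$

By compactness, (5) persists for $a$ in a compact neighbourhood of $\Omega$ in $\Delta$ on which $E$ is invertible. For large $r$, all grid points lie in this neighbourhood. For simplicial $\Omega$, they lie in $\Omega$ for every $r$.

If a quadratic form $Q$ is positive on $\{W\ge0\}\setminus\{0\}$, then $Q-\tau W\succ0$ for some $\tau\ge0$. This is the S-lemma when $W$ takes a positive value, and Finsler's lemma otherwise [9]. So we can choose $\tau_{ia}\ge0$ with

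$$Q_{ia}:=q_i'-\tau_{ia}W-|E(a)^{-1}g_i|^2_{\tilde P(a)}\succ0\quad\text{on }\mathcal H.$$

Set $X_{ia}=X_a=\tilde P(a)E(a)^{-1}$, and form $T_i$ with $(P',\kappa')$. Completing the square gives

$$T_i(a,a)-\gamma|z|^2=Q_{ia}(\eta)+|z-E(a)^{-1}g_i(\eta)|^2_{\tilde P(a)}\succ0 .$$

For any choice of the variables we also have the identity

$$T_i(a,b)+T_i(b,a)=T_i(a,a)+T_i(b,b)-2z^\top(X_{ia}-X_{ib})(E(a)-E(b))z.\tag{6}$$

So $(L_r)$ holds provided that

$$\|X_a-X_b\|\,\|E(a)-E(b)\|\le\gamma\quad\text{whenever }a\sim b.\tag{7}$$

The $X_a$ are uniformly bounded and $\|a-b\|_1\le N/r$. Hence (7) holds for large $r$.

*Proof of (iii).* Taking only $\psi$ nonzero in (5) gives $0\preceq\tilde P\preceq\bar pI$ on $\Omega$, where $\bar p=3\kappa_\psi\bar\sigma^2$. Since $\Omega$ contains the vertices, this holds on $\Delta$.

Let $a\sim b$ be distinct. They differ in at most $d+1$ coordinates, so $h:=\|a-b\|_1/2\le(d+1)/(2r)$. Writing $a-b=h(a'-b')$ with $a',b'\in\Delta$, we obtain

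$$\|\tilde P(a)-\tilde P(b)\|\le h\bar p,\qquad\|E(a)-E(b)\|\le h\delta .$$

Moreover,

$$X_a-X_b=(\tilde P(a)-\tilde P(b))E(a)^{-1}+\tilde P(b)E(a)^{-1}(E(b)-E(a))E(b)^{-1}.$$

The left side of (7) is therefore at most $h^2\bar p\,\delta(\sigma+\delta)/\sigma^2$. By (4), this is at most $\gamma$.

*Proof of (iv).* Evaluate the $(i,j)$-th LMI matrix of [1] on the vector $(z,-x,f,v,w,-\psi)$ with $Cx+Dw=0$. The terms containing the gain variables $Y_{ij},Z_{ij}$ vanish, and what remains is $T_i(j,j)$. Hence $T_i(j,j)\succ0$. A diagonal block gives $P_i\succ I$.

In [1, Theorem 1] the matrix $X_{ij}=X_i$ does not depend on $j$, and in [1, Theorem 2] the matrix $E$ is constant. In both cases the last term of (6) vanishes, so $(L_1)$ holds. ∎

The affine dependence of $P$ on the weights can also be dropped. Let $\Omega$ be simplicial. Define $(L_r^{\rm free})$ like $(L_r)$, with three changes: use $\Omega$ in place of $\Omega_*$, let $i$ range over all grid points, and treat the matrices $P(a)\succ I$ at grid points as independent variables.

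**Corollary 3.** If $(L_r^{\rm free})$ is feasible with gains $\kappa$, then observer (3) satisfies (2) for some function $P(\cdot)\succeq I$. Conversely, suppose the definition of a certificate is met by $\kappa$ and an arbitrary function $P(\cdot)\succeq I$, possibly discontinuous. Then, for $0<\varepsilon\le1$, $(L_r^{\rm free})$ is feasible with gains $(1+2\varepsilon)\kappa$ for all large $r$.

*Proof.* For each $\mu\in\Omega$, fix a convex representation $\mu=\sum_a\lambda_aa$ over $\mathcal R_r(\mu)$ and set $P(\mu)=\sum_a\lambda_aP(a)$. The proof of (i) gives $(D_{a,\nu})$ for grid points $a$ and all $\nu\in\Omega$. Convexity gives $(D_{\mu,\nu})$, and Step 3 of Theorem 1 applies.

Conversely, Step 1 does not use affinity of $P$. The proof of (ii) therefore gives (5) at all grid points and reduces the claim to (7). By (5), $\|X_a\|\le\bar p/\sigma$, so (7) holds for large $r$. ∎

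## 4. When does a single lossless LMI exist?

A *spectrahedral shadow*, or *shadow*, is a linear projection of the solution set of a finite LMI. Shadows are preserved by affine images and preimages, finite intersections, closures, conic hulls and duals. Strict LMIs also define shadows. See [10, Chapter 3].

By Theorem 1(b), $\mathcal C=\overline{\mathcal C}\cap\{\kappa>0\}$. So $\mathcal C$ is a shadow exactly when some finite LMI in $(P,\kappa)$ and auxiliary variables describes it up to closure. This is the sense in which [1, Theorem 2] is lossless. The LMI may have any size and may depend arbitrarily on the system.

**Theorem 4.** Fix integers $d_0,m_0\ge0$. The set $\mathcal C$ is a shadow for every system with simplicial $\Omega$, $d\le d_0$ and $m\le m_0$ if and only if

$$d_0=0,\qquad\text{or}\qquad d_0=1\text{ and }m_0\le1 .$$

### 4.1 Existence

For $d=0$, Theorem 2 shows that $(L_1)$ describes $\mathcal C$ up to closure.

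Let $d=1$ and $m\le1$. Then $\Omega_*$ consists of the vertices and edges of $\Omega$. The admissible values of $f$ form the segment from $0$ to $\Lambda Hx$. The left side of $(D_{i,\nu})$ is convex in $f$, and the right side does not depend on $f$. It therefore suffices to take $f=s\Lambda Hx$ with $s\in\{0,1\}$. Let $\mathcal H_s\subset\mathcal H$ be the corresponding subspace.

Fix $i$ and $s$. The inequality in $(D_{i,\nu})$ holds on $\mathcal H_s$ for all $\nu\in\Omega_*$ if and only if some symmetric matrix $R$ satisfies

$$g_i(\eta)^\top Rg_i(\eta)\le q_i(\eta)\ \text{ on }\mathcal H_s,\qquad E(\nu)^\top RE(\nu)\succeq P(\nu)\ \text{ on }\Omega_*.\tag{8}$$

Sufficiency is immediate. For necessity, define $R$ by

$$u^\top Ru=\min\{q_i(\eta):\eta\in\mathcal H_s,\ g_i(\eta)=u\}.$$

This is a quadratic form, because $q_i\succeq0$ and the input $\psi$ makes $g_i$ surjective.

The first condition in (8) is an LMI. Put $V_{jl}=\frac12\operatorname{He}(E_j^\top RE_l)-P_j$. At a vertex, the second condition says $V_{jj}\succeq0$. On an edge $\{j,l\}$, substituting $(\nu_j,\nu_l)=(1,t^2)/(1+t^2)$ turns it into

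$$V_{jj}+t^2(V_{jl}+V_{lj})+t^4V_{ll}\succeq0\quad\text{for all }t\in\mathbb R.\tag{9}$$

This holds if and only if some matrix $S$ satisfies the LMIs

$$\begin{bmatrix}V_{jj}&S\\S^\top&V_{ll}\end{bmatrix}\succeq0,\qquad V_{jl}+V_{lj}\succeq\operatorname{He}S.\tag{10}$$

Clearly (10) implies (9). Conversely, a real symmetric univariate matrix polynomial that is positive semidefinite on $\mathbb R$ equals $Y(t)^\top Y(t)$ for a real rectangular matrix polynomial $Y$ [11]. Here $Y=Y_0+tY_1+t^2Y_2$, and comparing coefficients gives (10) with $S=Y_0^\top Y_2$.

We have thus described $\mathcal C$ exactly by an LMI of polynomial size.

### 4.2 Nonexistence

We use the following result.

> **Theorem (Fawzi [7, Theorem 3]).** Let $\mathcal A\subset\mathbb N^k$ be finite and downward closed. Suppose it supports a polynomial that is nonnegative on $\mathbb R^k$ but is not a sum of squares. Then $\overline{\operatorname{conv}}\{(x^\alpha)_{\alpha\in\mathcal A}:x\in\mathbb R^k\}$ is not a shadow.

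Let $\mathcal F$ be the space of polynomials of degree at most 4 in each of $t,s$. Let $\mathcal F_+(Y)$ be the cone of those that are nonnegative on $Y$. The space $\mathcal F$ contains Motzkin's polynomial $1+t^4s^2+t^2s^4-3t^2s^2$. By Fawzi's theorem and duality, $\mathcal F_+(\mathbb R^2)$ is not a shadow.

A polynomial $p\in\mathcal F$ is nonnegative on $\mathbb R^2$ exactly when both polynomials $(1-t)^4p(\pm t/(1-t),s)$ are nonnegative on $[0,1]\times\mathbb R$. These depend linearly on $p$, so $\mathcal F_+([0,1]\times\mathbb R)$ is not a shadow. The same substitution in $s$ treats $[0,1]^2$. The square is the union of the triangle $\Theta=\{t,s\ge0,\ t+s\le1\}$ and its image under $(t,s)\mapsto(1-t,1-s)$. Consequently,

$$\text{neither }\mathcal F_+(\Theta)\text{ nor }\mathcal F_+([0,1]\times\mathbb R)\text{ is a shadow.}\tag{11}$$

We now construct two systems with $\Omega=\Delta$. States have coordinates $z_{jl}$, with unit vectors $\mathbf e_{jl}$. Unspecified matrices are zero. In both systems $E$ is unit triangular, hence invertible.

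**System I** ($N=3$, $d=2$, $m=0$, $n=25$). Let $0\le j,l\le4$ and $(t,s)=(\nu_2,\nu_3)\in Y:=\Theta$. Take $F=\mathbf e_{00}$ and

$$(Ez)_{00}=z_{00},\qquad(Ez)_{0l}=z_{0l}-sz_{0,l-1}\ \ (l\ge1),\qquad(Ez)_{jl}=z_{jl}-tz_{j-1,l}\ \ (j\ge1).$$

Then $E^{-1}g_i(\eta)=v\zeta+E^{-1}\psi$, where $\zeta=(t^js^l)_{j,l}$. Put $\chi=\kappa_v$.

**System II** ($N=2$, $d=1$, $m=2$, $n=15$). Let $0\le j\le4$, $0\le l\le2$ and $t=\nu_2$. Take

$$(Ez)_{0l}=z_{0l},\qquad(Ez)_{jl}=z_{jl}-tz_{j-1,l}\ \ (j\ge1),$$

$$C=I,\quad D=-\mathbf e_{00},\quad\Lambda=2I,\quad Hx=(x_{00},0),\quad G=[\mathbf e_{01}\ \mathbf e_{02}],\quad A=(\mathbf e_{00}-\mathbf e_{01})\mathbf e_{00}^\top.$$

Admissibility means $x=w\mathbf e_{00}$ and $f=w(1+\omega_1,\omega_2)$ with $|\omega|\le1$. Then $E^{-1}g_i(\eta)=w\zeta+E^{-1}\psi$, where $\zeta=(t^j,t^j\omega_1,t^j\omega_2)_j$.

Let $Y=[0,1]\times\{|\omega|=1\}$. For constant $P$, put $\chi=|\mathbf e_{00}|_P^2-1+\kappa_w$, the coefficient of $w^2$ in $q_i$.

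Parametrize the circle by $\omega=(1-s^2,2s)/(1+s^2)$. The map $p\mapsto p/(1+s^2)^2$ identifies $\mathcal F$ with the polynomial functions on $Y$ of degree at most 4 in $t$ and at most 2 in $\omega$. It identifies $\mathcal F_+([0,1]\times\mathbb R)$ with the nonnegative ones.

**Both systems.** Suppose $\mathcal C$ is a shadow. Restrict to $P_1=\dots=P_N=P$ and map to $(P,\chi)$. The image $\mathcal D$ is a shadow, and

$$\{P\succeq I,\ |\zeta|_P^2<\chi\text{ on }Y\}\ \subset\ \mathcal D\ \subset\ \{|\zeta|_P^2\le\chi\text{ on }Y\}.\tag{12}$$

The second inclusion follows from $(D_{i,\nu})$ with $\psi=0$. For the first, the strict margin is uniform on the compact set $Y$, so Young's inequality gives $(D_{i,\nu})$ once $\kappa_\psi$ is large. In System II, convexity extends the strict inequality to $|\omega|\le1$. Its value at $t=0$, $\omega=0$ shows that the corresponding $\kappa_w$ is positive.

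Let $\mathcal K$ be the closed conic hull of the functions $\chi-|\zeta|_P^2$ on $Y$, for $(P,\chi)\in\mathcal D$. It is a shadow in a finite-dimensional function space, and its elements are nonnegative. We claim that it contains every $p\in\mathcal F$ that is nonnegative on $Y$. Since $\mathcal K$ is closed, we may assume $p>0$ on $Y$.

Let $\Pi$ be the coordinate projection onto $z_{00}$ in System I, and onto $z_{00},z_{01},z_{02}$ in System II. Then $|\Pi\zeta|^2$ is a constant $c\in\{1,2\}$ on $Y$. The function $p$ is a linear combination of products of a coordinate of $\Pi\zeta$ with a coordinate of $\zeta$. Hence $p=\zeta^\top S\zeta$ for a symmetric $S$ with $(I-\Pi)S(I-\Pi)=0$.

Choose $\epsilon>0$ with $p>\epsilon|\zeta|^2$ on $Y$. By a Schur complement, $P=\lambda\Pi-S+\epsilon I$ is positive definite for large $\lambda$. With $\chi=\lambda c$ we get

$$\chi-|\zeta|_P^2=p-\epsilon|\zeta|^2>0 .$$

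By (12), a positive multiple of $(P,\chi)$ lies in $\mathcal D$. So $p-\epsilon|\zeta|^2\in\mathcal K$, and letting $\epsilon\to0$ proves the claim.

The cone of nonnegative functions in $\mathcal F$ therefore equals the shadow $\mathcal K\cap\mathcal F$, contradicting (11). System I excludes $d_0\ge2$. System II excludes $d_0\ge1$ together with $m_0\ge2$. This proves Theorem 4. ∎

## 5. Strict improvement and hardness

**Proposition 5.**

- (a) There is a linear system with $n=N=4$ that has a certificate, and whose free motion vanishes after two steps, but for which the LMI of [1, Theorem 1] is infeasible.
- (b) Deciding whether a certificate exists is coNP-hard, even for linear systems with unit triangular $E$.

*Proof.* Let $\theta$ range over a polytope in $\mathbb R^k$, parametrized by $\Omega=\Delta$, and let $J\in\mathbb R^{k\times k}$. On states $z=(z_0,z',z_*)\in\mathbb R\times\mathbb R^k\times\mathbb R$ put

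$$E(\theta)z=(z_0,\ z'-\theta z_0,\ z_*-\theta^\top Jz'),\qquad Ax=(x_*,0,0).$$

All other matrices are zero. Then $E(\theta)^{-1}Ax=x_*(1,\theta,h(\theta))$, where $h(\theta)=\theta^\top J\theta$.

A certificate exists if and only if $\max|h|<1$. Indeed, $h(\theta)$ is an eigenvalue of $E(\theta)^{-1}A$, so $(D_{\nu,\nu})$ forces $|h(\theta)|<1$. Conversely, if $\max|h|<1$, take the constant matrix $P=\operatorname{diag}(2,2I,\lambda)$. For large $\lambda$,

$$|E(\theta)^{-1}Ax|_P^2=x_*^2\big(2+2|\theta|^2+\lambda h(\theta)^2\big)\le(\lambda-2)x_*^2=x^\top(P-I)x-|x|^2 .$$

A large $\kappa_\psi$ then gives $(D_{\mu,\nu})$.

(a) Take $k=2$, the vertices $(\pm1,0),(0,\pm1)$, and $J=\begin{bmatrix}0&-2\\2&0\end{bmatrix}$. Then $h=0$. So a certificate exists, and any two transition matrices have product zero.

Suppose the LMI of [1, Theorem 1] is feasible. By the proof of Theorem 2(iv), for all $i,j,x,z$,

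$$|z|^2_{P_j}\le|x|^2_{P_i}-|x|^2+2z^\top X_i(E_jz-Ax).\tag{13}$$

Let $\ell=\min_j\min\{|x|^2_{P_j}:x_*=1\}$, attained at an index $i$ and a vector $x^\circ$. Then $|z|^2_{P_j}\ge\ell z_*^2$ for all $j,z$.

For $\alpha=0,\frac\pi4,\frac\pi2,\frac{3\pi}4$, let $j$ be the vertex $(\cos2\alpha,\sin2\alpha)$ and take

$$x=x^\circ\cos\alpha,\qquad z=(\cos\alpha,\tfrac12\cos\alpha,\tfrac12\sin\alpha,\sin\alpha).$$

Then $E_jz-Ax=-\frac12(0,\cos3\alpha,\sin3\alpha,0)$. The last term of (13) is thus a fixed linear combination of sines and cosines of $2\alpha$ and $4\alpha$. It sums to zero over the four angles. Summing (13) gives $2\ell\le2\ell-2|x^\circ|^2$, a contradiction.

(b) Given a graph and an integer $c\ge2$, let $\theta$ range over the unit simplex, and let $J$ be $c/(c-1)$ times the adjacency matrix. Then $h\ge0$. By the Motzkin–Straus theorem [12],

$$\max h=\frac c{c-1}\Big(1-\frac1{c_0}\Big),$$

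where $c_0$ is the clique number. A certificate therefore exists exactly when the graph has no clique of size $c$. ∎

**Scope.** As in [1], necessity is relative to Lyapunov functions that are quadratic in the estimation error. We make no claim about non-quadratic ones.
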